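\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\vspace*{\parsep}\noindent {\bf proof:}}{\qed\\[1em]}
\newcommand{\IZFR}{IZF$_R$}
\newcommand{\ev}{\Diamond}
\newcommand{\eps}{\mathrel{\varepsilon}}

\begin{document}

\begin{frontmatter}
\title{Replacement, Collection, and Reflection\\ when the Truth Values Have a Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In classical set theory Replacement, Collection, and Reflection are
interchangeable, because any two ranks can be compared. Without
Excluded Middle, two questions have long been open: whether
Intuitionistic ZF with only Replacement (\IZFR) is as strong as ZF,
and whether Intuitionistic ZF with Collection (IZF) proves
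Reflection. We study both under the assumption that the truth values
have a dimension, possibly transfinite. This assumption holds over
every intermediate logic of finite depth, in every Kripke model with
no infinite ascending chain, and in models whose truth values settle
in one step and are then reborn. Under it, \IZFR\ proves every
$\Pi^0_2$ theorem of ZF, and so is equiconsistent with ZF, and IZF
proves Aczel's Relation Reflection Scheme. The unconditional
questions remain open. We also observe that Lubarsky's Eventual
Power Set axiom is not proof-theoretically weak.
\end{abstract}

\begin{keyword}
constructivism, set theory, Replacement, Collection, Reflection\\
AMS classification 03F50, 03E70, 03F25
\end{keyword}
\end{frontmatter}

\section{Introduction}

Intuitionistic versions of ZF go back to Myhill \cite{My} and
Friedman \cite{F1}. Myhill's system, \IZFR, consists of
Extensionality, Pairing, Union, Infinity, Power Set, Separation, Set
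Induction, and Replacement. Strengthening Replacement to Collection
gives IZF, which Friedman showed to be equiconsistent with ZF
\cite{F1} and to have the same $\Pi^0_2$ theorems \cite{F2}. Friedman
and \v{S}\v{c}edrov \cite{FS} proved that the strengthening is
proper. The consistency strength of \IZFR\ is unknown, and it has
been conjectured to be below that of ZF (see \cite{R}).

One step beyond Collection is Reflection. The form of it used in
constructive set theory, for instance for coinductive definitions, is
due to Aczel \cite{A}.

\medskip
Relation Reflection Scheme (RRS): for classes $A$ and $R$, if
$\forall x \in A\; \exists y \in A\; R(x,y)$, then every subset of
$A$ is included in a subset $M$ of $A$ such that $\forall x \in M\;
\exists y \in M\; R(x,y)$.
\medskip

ZF proves RRS by repeatedly taking all witnesses of least rank. In
IZF there need be no least rank, and it is not known whether
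Collection suffices.

Independence results in this area are usually obtained from Kripke
or topological models. In Lubarsky's models with settling
\cite{L1,L2}, variable sets can become constant at any moment, while
new variable sets keep appearing. Such models separate axioms from
their ``eventual'', or doubly negated, forms. Our results show that,
for the two questions above, a large class of models cannot produce a
separation, however their sets are chosen. The obstacle lies in their
truth values alone.

Let $\Omega = \mathcal{P}(1)$. By Separation every formula has a
truth value in $\Omega$, and we do not distinguish between the two.
Write $\ev_q \phi$ for $(\phi \rightarrow q) \rightarrow q$. Say
that $r$ is \emph{dense over} $q$, written $q \lhd r$, if $q
\rightarrow r$ and $\ev_q r$. Topologically, the complement of $r$ is
then a nowhere dense subset of the complement of $q$. The following
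principle says that one can argue by induction on dimension, and can
do so separately on an open set and on its complement.

\medskip
Dimension (Dim): a set $S \subseteq \Omega$ is all of $\Omega$,
provided that for all $p, q \in \Omega$
\begin{itemize}
\item[(D1)] $\top \in S$;
\item[(D2)] if every $r$ dense over $q$ is in $S$, then $q \in S$;
\item[(D3)] if $p \rightarrow (q \in S)$, and $(p \vee q) \in S$,
then $q \in S$.
\end{itemize}

Dim follows from the axiom of any intermediate logic of finite depth,
and it holds in all Kripke models without infinite ascending chains.
It is also consistent with the negation of Excluded Middle, so it
does not hand us ZF under a double negation.

\begin{theorem}\label{main1}
\IZFR\ + Dim proves the same $\Pi^0_2$ sentences as ZF. In
particular, the two theories are equiconsistent.
\end{theorem}

\begin{theorem}\label{main2}
IZF + Dim proves RRS.
\end{theorem}

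Aczel \cite{A} showed that RRS together with Dependent Choice is
equivalent to Relativized Dependent Choice. So over IZF + Dim these
two choice principles coincide.

The idea is as follows. To each truth value $q$ there belongs a
classical model, in which $q$ plays the part of falsehood. What is
proved in that model holds only up to $\ev_q$. But each such error
disappears at a truth value dense over $q$, and so can be repaired by
an induction on dimension. For Theorem \ref{main1}, we show that if
none of these classical models satisfies enough Collection, then the
universe is a set. For Theorem \ref{main2}, the classical model must
keep the original sets as urelements. These have no ordinal ranks,
but their ranks in all the models together form a Boolean-valued
linear preorder, and that turns out to be enough.

The classical models are Friedman's \cite{F1,F2}; see also Grayson
\cite{G}. The closest precursor of Theorem \ref{main1} is Powell's
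interpretation of ZF in \IZFR\ plus the Axiom of Double Complement
\cite{P}, an axiom recently studied by Jeon and Hanson \cite{JH}.
That is a set existence axiom, whereas Dim concerns truth values
only. Measuring dimension by chains of nowhere dense sets is familiar
from constructive Krull dimension \cite{CLR}. As for Theorem
\ref{main2}, logic alone cannot be responsible for it. Even
classically, RRS is unprovable if Power Set is dropped \cite{FGK},
and Collection does not imply Reflection if urelements are allowed
\cite{GY}.

We do not know how to remove Dim from either theorem, so neither
problem is solved here outright. For the $\Pi^0_2$ part of Theorem
\ref{main1}, it is stated in \cite{FS} that \IZFR\ and IZF have
different provably recursive functions. We make no use of that
result. By Theorem \ref{main1}, any model witnessing it must violate
Dim.

\section{The General Case}

In this section we work in \IZFR\ and do not assume Dim. We define
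the classical models, then ranks, and then prove the lemma which
drives the inductions.

Fix $q \in \Omega$, and write $\ev$ for $\ev_q$. Call $\phi$
\emph{stable} if $\ev \phi \rightarrow \phi$. Stable formulas obey
classical logic, provided that $\bot$ is read as $q$, and that $\vee$
and $\exists$ are prefixed by $\ev$. We call this \emph{reasoning
modulo} $q$.

\begin{definition}
A name is either $\langle 0, x \rangle$, where $x$ is any set, or
$\langle 1, X \rangle$, where $X$ is (inductively) a set of names.
Equality and membership between names are defined recursively:

$\langle 0, x \rangle \simeq \langle 0, y \rangle$ iff $\ev (x = y)$;

$\langle 1, X \rangle \simeq \langle 1, Y \rangle$ iff $\forall
\sigma \in X\; \sigma \eps \langle 1, Y \rangle$ and $\forall \tau
\in Y\; \tau \eps \langle 1, X \rangle$;

$\sigma \eps \langle 1, Y \rangle$ iff $\ev \exists \tau \in Y\;
\sigma \simeq \tau$.

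\noindent In all other cases $\sigma \simeq \tau$ and $\sigma \eps
\tau$ mean $q$. For each formula $\psi(x_1, \dots, x_n)$, possibly
with parameters, there is also a predicate $\psi^*(\sigma_1, \dots,
\sigma_n)$, meaning
\[ \ev \exists x_1 \dots x_n\; \Big( \bigwedge_i \sigma_i = \langle
0, x_i \rangle \wedge \psi(x_1, \dots, x_n) \Big). \]
This structure, with its logic read modulo $q$, is $U^q$. The names
$\langle 0, x \rangle$ are its urelements. The structure obtained in
the same way from the names built without urelements is $V^q$. In
$V^q$ we drop the tags, so that every set is a name.
\end{definition}

By ZFU we mean classical ZF with a class of urelements, with
Separation and Collection for all formulas of the language at hand,
and without Choice.

\begin{lemma}\label{model}
$V^q$ satisfies the axioms of ZF other than Collection (or
Replacement). Assuming Collection, $V^q$ satisfies ZF and $U^q$
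satisfies ZFU.
\end{lemma}

\begin{proof}
We treat $U^q$; the same witnesses work in $V^q$. Induction on names
shows that $\simeq$ is an equivalence relation and that all the
predicates respect it. Extensionality for sets is built into the
definition, and Set Induction follows by induction on names. For the
rest, let $\langle 1, X \rangle$ be given, and let $\phi$ be the
interpretation of a formula.
\begin{itemize}
\item Infinity: take $\omega$, hereditarily tagged with 1.
\item Pairing: take $\langle 1, \{\sigma, \tau\} \rangle$.
\item Union: take $\langle 1, \bigcup \{ Y \mid \langle 1, Y \rangle
\in X \} \rangle$.
\item Separation: take $\langle 1, \{ \sigma \in X \mid \phi(\sigma)
\} \rangle$.
\item Power Set: take $\langle 1, \{ \langle 1, Y \rangle \mid Y
\subseteq X \} \rangle$. Any subset $\tau$ of $\langle 1, X \rangle$
is equivalent to $\langle 1, \{ \sigma \in X \mid \sigma \eps \tau \}
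\rangle$.
\item Collection: apply Collection to $\{ \sigma \in X \mid \exists
\tau\; \phi(\sigma, \tau) \}$ to get a set $Y$ of names, and take
$\langle 1, Y \rangle$. For $\sigma \in X$, if $\ev \exists \tau\;
\phi(\sigma,\tau)$ then $\ev \exists \tau \in Y\; \phi(\sigma,\tau)$.
\end{itemize}
\end{proof}

This bears on a question of Lubarsky's. His Eventual Power Set axiom
\cite{L2} says that for every $X$ there is a set $C$ of subsets of
$X$ such that $\neg\neg (Y \in C)$ for all $Y \subseteq X$. The
theory he verifies in all settling models is IZF with Power Set so
weakened and with Separation restricted to bounded formulas. He
raised the possibility that this theory is weak enough to be added to
CZF at little proof-theoretic cost. It is not.

\begin{proposition}
Lubarsky's theory interprets classical second order arithmetic. With
Full Separation it is equiconsistent with ZF.
\end{proposition}

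\begin{proof}
Let $C$ be an eventual power set of $\omega$. Use the negative
translation, with the set variables ranging over $C$. Every
translated formula is bounded, so it defines some $Y \subseteq
\omega$, and $\neg\neg (Y \in C)$ gives comprehension. For the second
claim, consider $V^\bot$. The only use of Power Set in Lemma
\ref{model} is in the clause for Power Set, and there $Y$ need only
range over an eventual power set of $X$.
\end{proof}

\begin{definition}
By recursion, let $x \preceq_q y$ iff $\forall u \in x\; u \prec_q
y$, where $u \prec_q y$ iff $\ev \exists v \in y\; u \preceq_q v$.
Also let
\[ x \sqcap y = \{ u \sqcap v \mid u \in x,\ v \in y \}, \qquad V_y =
\bigcup_{v \in y} \mathcal{P}(V_v). \]
\end{definition}

Thus $\preceq_q$ compares ranks in $V^q$. The subscript is omitted
when $q$ is clear. Note that $x \sqcap y$ and $V_y$ do not depend on
$q$.

\begin{lemma}\label{rank}
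\begin{enumerate}
\item $\preceq$ is reflexive and transitive, and $u \in x$ implies $u
\preceq x$. Hence $x \prec y$ implies $x \preceq y$.
\item $\ev (x \preceq y \vee y \prec x)$, and $x \prec x$ implies $q$.
\item Induction along $\prec$ holds for stable formulas.
\item $z \preceq x \sqcap y$ iff $z \preceq x$ and $z \preceq y$.
\item If $z \preceq y$ then $\ev \exists z' \subseteq V_y\; z \simeq
z'$, where $\simeq$ is the equality of $V^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We reason modulo $q$.

1. Each of the first three claims is a direct Set Induction on its
first variable.

2. We show by induction on $x$ that, for all $y$, both $x \preceq y
\vee y \prec x$ and $y \preceq x \vee x \prec y$. If $x \not\preceq
y$, then $u \not\prec y$ for some $u \in x$. Inductively $y \preceq
u$, so $y \prec x$. If $y \not\preceq x$, then $v \not\prec x$ for
some $v \in y$. By what was just shown $x \preceq v$, so $x \prec y$.
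Finally, $x \preceq v \in x$ implies $v \prec v$, so $\prec$ is
irreflexive by induction.

3. If $\phi$ is progressive along $\prec$, then $\forall x \preceq
y\; \phi(x)$ follows by Set Induction on $y$.

4. Inductively, for $w \in z$, we have $w \prec x \sqcap y$ iff $w
\prec x$ and $w \prec y$.

5. By induction on $y$, every member of $z$ is equivalent to a member
of $V_y$. Take $z' = \{ w \in V_y \mid w \eps z \}$.
\end{proof}

\begin{definition}
For a transitive class $K$ and a set $N$, let $K(q,N) = \{ x \in K
\mid q \rightarrow x \in N \}$. Say that $K$ is small at $q$ if
$K(q,N)$ is a set for every $N$.
\end{definition}

By Separation it is enough to consider transitive $N$, and then
$K(q,N)$ is transitive. If $K$ is small at $\bot$, then $K$ is a set.

\begin{lemma}\label{small}
Let $K$ be a transitive class.
\begin{enumerate}
\item The set of truth values at which $K$ is small satisfies (D1)
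and (D3).
\item Suppose that $K$ is small at every $r$ dense over $q$. Let $N$
be transitive and $C = K(q,N)$. Then
\begin{enumerate}
\item $C_y := \{ x \in C \mid x \preceq_q y \}$ is a set for every
$y$, and
\item if $\ev_q (C$ is a set$)$, then $C$ is a set.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
1. For (D1), $K(\top, N) \subseteq N$. For (D3), suppose that $p$
implies smallness at $q$, and that $K$ is small at $p \vee q$. By
Replacement on the subset $p$ of 1, followed by Union, $N' = \{ x
\mid p \wedge x \in K(q,N) \}$ is a set. Then $K(q,N) \subseteq K(p
\vee q, N \cup N')$.

2. We first show that, for any set $B$, the class
\[ B^+ = \{ x \in C \mid \ev (x \in B) \} \]
is a set. Given $x \in B^+$, let $r$ be $q \vee x \in B$. Then $q
\lhd r$ and $x \in K(r, N \cup B)$. So $B^+$ is included in the union
of the sets $K(r, N \cup B)$ for $r$ dense over $q$, which exists by
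Replacement.

For (a), use Set Induction on $y$. By the inductive hypothesis and
Replacement, $B = \bigcup_{v \in y} C_v$ is a set. If $u \in x \in
C_y$, then $u \in C$ and $u \prec y$, so $u \in B^+$. Hence $C_y
\subseteq \mathcal{P}(B^+)$.

For (b), $B = \{ x \in C \mid C \mbox{ is a set} \}$ is a set, for
the same reason as $N'$ above. The hypothesis gives $C = B^+$.
\end{proof}

\section{Dimension}

The logic of depth $n$ is axiomatized by the scheme $bd_n$, where
$bd_0$ is $\bot$ and $bd_{k+1}$ is $p_{k+1} \vee (p_{k+1}
\rightarrow bd_k)$. Depth 1 is classical logic. Let $D(q)$ be
$\forall p\; (p \vee (p \rightarrow q))$, and call $\Omega$
\emph{scattered} if $\ev_q D(q)$ for all $q$ (cf.\ \cite{EJP}).

\begin{proposition}
Over \IZFR, Dim follows from any of the schemes $bd_n$, and also from
the scatteredness of $\Omega$.
\end{proposition}

\begin{proof}
Let $S$ satisfy (D1)--(D3).

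Assume $bd_n$, and let $q_0 \lhd q_1 \lhd \dots \lhd q_n$. Substitute
$q_k$ for $p_k$. Then $bd_k \rightarrow q_k$ by induction on $k$,
because $q_{k+1} \rightarrow q_k$ implies $q_k$ by density, and hence
implies $q_{k+1}$. So every such chain ends in $\top$. Now (D1) and
$n$ applications of (D2) put every $q_0$ into $S$.

Assume instead that $\Omega$ is scattered, and let $s$ be the truth
value of $S = \Omega$. It suffices to derive $s$ from $D(s)$. Let $q$
be given, and let $r$ be dense over $s \vee q$. By $D(s)$, either $r$
or $r \rightarrow s$. In the second case $s \vee q$ holds by density,
so $r$ holds in both. By (D1) and (D2), $(s \vee q) \in S$. Since $s
\rightarrow (q \in S)$, (D3) gives $q \in S$.
\end{proof}

Example 1: In a Kripke model with no infinite ascending chain,
$\Omega$ is scattered. For suppose that a node forces $D(q)
\rightarrow q$ but not $q$. A maximal node above it which does not
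force $q$ forces $D(q)$, a contradiction. No assumption is made here
about the sets at the nodes or about the transition functions.

Example 2: If every truth value at a node is decided at all strictly
later nodes, then $bd_2$ holds, even though new undecided truth values
may appear forever. The simplest instance of this kind of settling is
the topos of actions of the monoid $\{1, s\}$ with $s^2 = s$, which
carries a model of IZF \cite{Fo}. Here $\Omega$ has three elements,
and $s$ sends the middle one to $\top$. The truth value of $\forall
p\; (p \vee \neg p)$ is fixed by $s$ and is not $\top$, so it is
$\bot$.

\medskip
The first consequence of Dim is that the ranks in all the classical
models, taken together, bound a set.

\begin{lemma}\label{bounded}
(\IZFR\ + Dim) For every $y$, the class $W(y) = \{ x \mid \forall q\;
x \preceq_q y \}$ is a set, and $y \subseteq W(y)$.
\end{lemma}

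\begin{proof}
By Lemma \ref{rank}, part 1, $K = W(y)$ is transitive and includes
$y$. Consider the set of truth values at which $K$ is small. It
satisfies (D1) and (D3) by Lemma \ref{small}, part 1. It satisfies
(D2) by part 2(a), because for this $K$ we have $C = C_y$. So $K$ is
small at $\bot$.
\end{proof}

\section{Replacement and Reflection}

\subsection{Replacement}

Replacement does not pass to $V^q$ automatically, because a witness
which is unique there has many names. The sets $C_y$ get around this
difficulty, since they depend only on the rank of $y$.

\begin{lemma}\label{collection}
(\IZFR) Suppose that $V$ is small at every $r$ dense over $q$. Let
$N$ be transitive and $C = V(q,N)$. If $\forall y\; \ev \exists c \in
C\; y \preceq c$, then $V^q$ satisfies every instance of Collection.
\end{lemma}

\begin{proof}
First, $\ev \exists c \in C_y\; y \preceq c$ for every $y$. To see
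this, reason modulo $q$, and take a $\prec$-minimal $c \in C$ with $y
\preceq c$. If $y \prec c$, then $y \preceq u$ for some $u \in c$.
Since $C$ is transitive, this contradicts minimality. So $c \preceq
y$.

Now let $a$ be a set and $\phi$ the interpretation of a formula. Say
that $y$ is a \emph{least witness} for $x$ if $\phi(x,y)$ and
$\forall z\; (\phi(x,z) \rightarrow y \preceq z)$. If $y$ and $y'$
are both least witnesses for $x$, then $y \preceq y' \preceq y$, and
so $C_y$ and $C_{y'}$ are the same set. By Separation and
Replacement,
\[ B = \bigcup \{ C_y \mid y \mbox{ is a least witness for some } x
\in a \} \]
is therefore a set.

We claim that $\mathcal{P}(V_B)$ is a bounding set in $V^q$. Reason
modulo $q$. If $x \in a$ has a witness, then by Lemma \ref{rank},
parts 2 and 3, it has a least witness $y$. By the first paragraph, $y
\preceq c$ for some $c \in C_y \subseteq B$, so $y \preceq B$. By
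part 5, $y$ is equivalent to a member of $\mathcal{P}(V_B)$, and that
member is a witness too.
\end{proof}

We can now prove Theorem \ref{main1}.

\begin{proof}
ZF proves Dim, which gives one direction. For the other, suppose that
ZF proves $\forall m\; \exists n\; A(m,n)$, with $A$ primitive
recursive. The proof uses finitely many instances of Collection. Work
in \IZFR\ + Dim, fix $m \in \omega$, and let $e$ be the truth value
of $\exists n\; A(m,n)$. We must prove $e$.

In every $V^q$, the set $\omega$ names the natural numbers, and the
graphs of the primitive recursive functions satisfy their recursion
equations. So by Lemma \ref{model},
\begin{equation}\label{sound}
\mbox{if $V^q$ satisfies those instances of Collection, then } \ev_q
e.
\end{equation}

Let $S$ be the set of $q$ such that $V$ is small at $q \vee e$. By
Lemma \ref{small}, part 1, $S$ satisfies (D1) and (D3). For (D2),
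assume that everything dense over $q_0$ is in $S$, and put $q = q_0
\vee e$.

Let $q \lhd r$. Then $q_0 \lhd r$ as well: if $r \rightarrow q_0$,
then $r \rightarrow q$, which yields in turn $q$, $r$, and $q_0$.
Also $r = r \vee e$. So $V$ is small at every $r$ dense over $q$.

Let $N$ be transitive and $C = V(q,N)$. Since $e \rightarrow q$, we
have $\ev_q e \rightarrow q$. So Lemma \ref{collection} and
(\ref{sound}) show that $\forall y\; \ev_q \exists c \in C\; y
\preceq_q c$ implies $q$. Reasoning modulo $q$, with Lemma
\ref{rank}, parts 1 and 2, we get
\[ \ev_q \exists y\; \forall c \in C\; c \preceq_q y. \]
For such a $y$ we have $C = C_y$, so $\ev_q (C$ is a set$)$. By Lemma
\ref{small}, part 2(b), $C$ is a set. This proves (D2).

By Dim, $V$ is small at $e$. In particular,
\[ E = \{ x \mid e \rightarrow x \in \omega \} \]
is a set. It remains to show that $E$ has members of every rank in
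$V^e$. Define $c_d(x)$, for all $d \in \omega$ simultaneously, by
recursion on $x$:
\begin{align*}
c_d(x) = {} & \{ c_{d+1}(u) \mid u \in x \wedge \forall k \leq d\;
\neg A(m,k) \} \\
& \cup\; \{ j \in \omega \mid e \wedge \forall k \leq d + j\; \neg
A(m,k) \}.
\end{align*}

Suppose that $e$ holds, and let $n$ be least with $A(m,n)$. The
second part of $c_d(x)$ is then the number $\max(n-d, 0)$. The first
part is empty unless $d < n$, and in that case, inductively, its only
possible member is $n-d-1$. So $c_d(x) = \max(n-d,0)$. This shows
that $c_d(x) \in E$, without any assumption about $e$.

Next, $x \preceq_e c_d(x)$ for all $d$, by induction on $x$. If
$A(m,k)$ for some $k \leq d$, then $e$ holds and the claim is
trivial. Otherwise, for each $u \in x$, we have $u \preceq_e
c_{d+1}(u) \in c_d(x)$.

Taking $x = E$ gives $E \preceq_e c_0(E) \in E$, so $E \prec_e E$. By
Lemma \ref{rank}, part 2, $e$ holds.
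\end{proof}

\subsection{A theorem about urelements}

This subsection is classical. Its theorem will be applied inside
$U^q$.

\begin{theorem}\label{classical}
(ZFU) Let $\mathbb{B}$ be a Boolean algebra which is a set. Suppose
that to urelements $x, y$ there are definably assigned a value $[x
\preceq y] \in \mathbb{B}$ and an urelement $x \sqcap y$, such that
\begin{enumerate}
\item $[x \preceq x] = 1$, $\; [x \preceq y] \wedge [y \preceq z]
\leq [x \preceq z]$, and $[x \preceq y] \vee [y \preceq x] = 1$;
\item $[z \preceq x \sqcap y] = [z \preceq x] \wedge [z \preceq y]$;
\item each $W(y) = \{ x \mid [x \preceq y] = 1 \}$ is a set, and every
set of urelements is included in some $W(y)$.
\end{enumerate}
Let $R$ be a definable relation on the urelements with $\forall x\;
\exists y\; R(x,y)$. Then every urelement belongs to a set $M$ of
urelements such that $\forall x \in M\; \exists y \in M\; R(x,y)$.
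\end{theorem}

By the \emph{length} of an ordinal-valued function we mean the order
type of its range. By Power Set and Replacement, the lengths of the
partial functions on any given set are bounded. For an ordinal
$\sigma$, let $X_\sigma$ be the class of urelements $x$ such that all
ordinal-valued partial functions on $W(x)$ have length less than
$\sigma$. These classes increase with $\sigma$ and exhaust the
urelements. They may be proper classes, but as far as ordinals can
tell they behave like sets.

\begin{lemma}\label{length}
For every $\sigma$ there is a $\theta$ such that every ordinal-valued
function on a subset of $X_\sigma$ has length less than $\theta$.
\end{lemma}

\begin{proof}
For $b \in \mathbb{B}$, write $x =_b y$ if $b \leq [x \preceq y]
\wedge [y \preceq x]$. This is an equivalence relation. By hypotheses
1 and 2,
\begin{equation}\label{meet}
x \sqcap y \in W(y), \quad \mbox{and if } b \leq [x \preceq y] \mbox{
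then } x \sqcap y =_b x.
\end{equation}
A \emph{$b$-labeling} is an ordinal-valued function on a set of
urelements which respects $=_b$. Call $b$ \emph{thin} if the lengths
of all $b$-labelings are bounded. Since $\mathbb{B}$ is a set, one
ordinal $\delta$ is a strict bound for all thin $b$. By Collection
and hypothesis 3, there is an $f$ such that every $b$ which is not
thin has a $b$-labeling of length at least $\sigma$ with domain
included in $W(f)$.

We claim that $b = [f \preceq x]$ is thin for every $x \in X_\sigma$.
For $z \in W(f)$ we have $b \leq [z \preceq x]$, so $z \sqcap x =_b
z$ by (\ref{meet}). Hence a $b$-labeling $\ell$ on a subset of $W(f)$
induces a well-defined partial function $z \sqcap x \mapsto \ell(z)$
on $W(x)$, with the same range. So $\ell$ has length less than
$\sigma$, and the claim follows from the choice of $f$.

Now let $\rho$ be an ordinal-valued function on a set $F \subseteq
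X_\sigma$. Partition $F$ into the pieces
\[ F_{b,w} = \{ x \in F \mid [f \preceq x] = b \mbox{ and } x \sqcap
f = w \}, \]
where $b$ is thin and $w \in W(f)$. If $x \in F_{b,w}$, then $\neg b
\leq [x \preceq f]$, so $x =_{\neg b} w$ by (\ref{meet}). So if $x,
x' \in F_{b,w}$ and $x =_b x'$, then $[x' \preceq x] \geq b \vee \neg
b = 1$. That is, the $=_b$-class of $x$ within $F_{b,w}$ is included
in $W(x)$. Its image under $\rho$ therefore has order type less than
$\sigma$.

For $\xi < \sigma$, send $x \in F_{b,w}$ to the $\xi$-th member of
that image, if there is one. This is a $b$-labeling
$\ell_{b,w,\xi}$, so it has length less than $\delta$. Every value of
$\rho$ is thus the $\eta$-th value of some $\ell_{b,w,\xi}$, for some
$\eta < \delta$. So the range of $\rho$ is the range of a partial
function on $\mathbb{B} \times W(f) \times \sigma \times \delta$, and
this set does not depend on $\rho$.
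\end{proof}

We now prove Theorem \ref{classical}.

\begin{proof}
Let $h(x)$ be the least $\sigma$ such that $R(x,y)$ for some $y \in
X_\sigma$. Then $h$ is bounded on each $X_\sigma$. Otherwise
Collection would provide subsets of $X_\sigma$ on which $h$ has
arbitrarily great length, contrary to Lemma \ref{length}.

Given an urelement $a$, choose $\sigma_0$ with $a \in X_{\sigma_0}$.
Let $\sigma_{n+1}$ be the least ordinal which is at least $\sigma_n$
and bounds $h$ on $X_{\sigma_n}$. The class $X = \bigcup_n
X_{\sigma_n}$ contains $a$, and $\forall x \in X\; \exists y \in X\;
R(x,y)$. Let $\theta$ be given by Lemma \ref{length} for $\sup_n
\sigma_n$.

For a set $F \subseteq X$, define
\[ F^\alpha = \{ x \in F \mid \forall \beta < \alpha\; \exists y \in
F^\beta\; R(x,y) \}. \]
This is decreasing in $\alpha$ and increasing in $F$. By induction on
$\alpha$, every $x \in X$ lies in $F^\alpha$ for some $F \subseteq
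X$. Indeed, take $y \in X$ with $R(x,y)$. By the inductive
hypothesis, Collection, and Union, there is a single $G \subseteq X$
with $y \in G^\beta$ for all $\beta < \alpha$. Let $F = G \cup
\{x\}$.

So let $a \in F^\theta$. If $F^\beta \neq F^{\beta+1}$ for all $\beta
< \theta$, then sending the members of $F^\beta \setminus
F^{\beta+1}$ to $\beta$ defines a function of length $\theta$, which
is impossible. Hence $F^\beta = F^{\beta+1}$ for some $\beta <
\theta$, and $M = F^\beta$ is as required.
\end{proof}

\subsection{Relation Reflection}

From now on we work in IZF + Dim. We first obtain an eventual form of
RRS.

\begin{lemma}\label{eventual}
Suppose that $\forall x\; \exists y\; R(x,y)$. For all $q$ and $a$
there is a set $M \ni a$ such that $\forall x \in M\; \ev_q \exists y
\in M\; R(x,y)$.
\end{lemma}

\begin{proof}
For each $r \in \Omega$, the $\ev_r$-stable truth values form a
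Boolean algebra, possibly trivial, with least element $r$. Let
$\mathbb{B}$ be the product of these algebras over all $r$. Let $[x
\preceq y] \in \mathbb{B}$ have as its $r$-th coordinate the truth
value of $x \preceq_r y$. By Lemma \ref{rank}, parts 1, 2, and 4,
hypotheses 1 and 2 of Theorem \ref{classical} hold for all sets $x,
y, z$. By Lemma \ref{bounded}, $W(y) = \{ x \mid [x \preceq y] = 1
\}$ is a set which includes $y$.

All of this transfers to the urelements of $U^q$. The passage from
$\psi$ to $\psi^*$ preserves equality, $\wedge$, $\exists$, and true
implications between formulas. So definable functions act on the
urelements and satisfy the same equations there. Each set $F$ yields
a set of urelements $\langle 1, \{ \langle 0, x \rangle \mid x \in F
\} \rangle$, whose members are those satisfying $(x \in F)^*$, and
every set of urelements is equivalent to one of this form. Thus
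$\mathbb{B}$ and each $W(y)$ are sets in $U^q$, and the set of
urelements coming from $F$ is included in the one coming from $W(F)$.

By Lemma \ref{model}, Theorem \ref{classical} applies in $U^q$ to
$R^*$ and $\langle 0, a \rangle$. Call $F$ \emph{good} if $\ev_q (a
\in F)$ and $\forall x \in F\; \ev_q \exists y \in F\; R(x,y)$. The
conclusion is that $\ev_q (\mbox{there is a good set})$. By
Collection on a subset of 1, there is a set $\mathcal{F}$ of good
sets which is inhabited if any good set exists. Then $M = \{a\} \cup
\bigcup \mathcal{F}$ is as required.
\end{proof}

It remains to remove $\ev_q$, and so to prove Theorem \ref{main2}.

\begin{proof}
First suppose that $\forall x\; \exists y\; R(x,y)$. Call a set $Z$
\emph{$q$-closed} if
\[ \forall x \in Z\; (q \vee \exists y \in Z\; R(x,y)). \]
Let $S$ be the set of $q$ such that every set is included in a
$q$-closed set. We check the hypotheses of Dim. (D1) is trivial.

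For (D3), let $p \rightarrow (q \in S)$ and $(p \vee q) \in S$. Given
$a$, take a $(p \vee q)$-closed $Z \supseteq a$. By Collection there
is a set $\mathcal{Z}$ of $q$-closed sets which, if $p$ holds,
contains a superset of $Z$. Then $Z \cup \bigcup \mathcal{Z}$ is
$q$-closed.

For (D2), assume that every $r$ dense over $q$ is in $S$. Let
$R^+(N,N')$ say:
\begin{quote}
for every $r$ dense over $q$ there is an $r$-closed $Z$ such that $N
\subseteq Z \subseteq N'$ and $\forall x \in N\; \exists y \in Z\;
R(x,y)$.
\end{quote}
Every $N$ has such an $N'$. First enlarge $N$ by a set of witnesses
for its members. Then collect, over all $r$ dense over $q$,
$r$-closed supersets of the result, and take their union.

Given $a$, choose $N_0$ with $R^+(a,N_0)$. Lemma \ref{eventual},
applied to $R^+$, provides a set $\mathcal{N} \ni N_0$ such that for
every $N \in \mathcal{N}$ the truth value
\[ r_N \; := \; q \vee \exists N' \in \mathcal{N}\; R^+(N,N') \]
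is dense over $q$. Let
\[ M = \bigcup \{ Z \mid \exists N \in \mathcal{N}\; (Z \subseteq N
\mbox{ and $Z$ is $r_N$-closed}) \}. \]
Applying $R^+(a,N_0)$ to $r_{N_0}$ shows that $a \subseteq M$.

To see that $M$ is $q$-closed, let $x \in Z \subseteq N \in
\mathcal{N}$, with $Z$ being $r_N$-closed. Either $x$ has a witness
in $Z$, or $q$ holds, or there is an $N' \in \mathcal{N}$ with
$R^+(N,N')$. In the first two cases we are done. In the third, apply
$R^+(N,N')$ to $r_{N'}$. This gives an $r_{N'}$-closed $Z' \subseteq
N'$ containing a witness for $x$, and $Z' \subseteq M$. This proves
(D2).

By Dim, $\bot \in S$, which is RRS in the case $A = V$. For general
$A$ and $R$, let $R'(N,N')$ be
\[ \forall x \in N \cap A\; \exists y \in N' \cap A\; R(x,y). \]
By Separation and Collection, $\forall N\; \exists N'\; R'(N,N')$.
Given a set $a \subseteq A$, the case just proved yields a set
$\mathcal{N} \ni a$ such that $\forall N \in \mathcal{N}\; \exists N'
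\in \mathcal{N}\; R'(N,N')$. Then $A \cap \bigcup \mathcal{N}$ is as
required.
\end{proof}

The proof uses several times that a union of closed sets is closed.
That fails for closure under witnesses for pairs, which the
L\'evy--Montague form of Reflection requires. We do not know whether
IZF + Dim proves that form.

For RRS itself, and for the strength of \IZFR, the results say where
a countermodel would have to be sought. Its truth values must violate
Dim, as those over $\mathbb{R}$ do, where every nonempty perfect set
has a nonempty perfect subset which is nowhere dense in it. No Kripke
model of finite depth will serve, and neither will any model in which
truth values settle in one step.

\end{document}
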